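# On the error term in the fourth moment of Hecke series at central points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E(T)$ be the error term in Ivić's formula
$$\sum_{\kappa_j\le T}\alpha_jH_j^4(\tfrac12)+\frac2\pi\int_0^T\frac{|\zeta(\frac12+it)|^8}{|\zeta(1+2it)|^2}\,dt=T^2P_6(\log T)+E(T).$$
Ivić proved $E(T)\ll T^{4/3+\varepsilon}$ and suggested that $E(T)\ll T^{1+\varepsilon}$. We prove his conjecture in mean square, with a lower bound of the same exponent:
$$T^3\ll\int_0^TE^2(t)\,dt\ll T^3\log^{13}T.$$
We also prove it pointwise for Riesz means of order $\frac12$. Further, $E(T)=O(T^{4/3}\log^6T)$ and $E(T)=\Omega_\pm(T)$, and the asymptotic formula holds in almost all intervals whose length tends to infinity.

## 1. Introduction and statement of results

Our aim is to find the true size of the error term in the spectral fourth moment of central values of Hecke series. We begin with the notation, which is that of Motohashi's monograph [11].

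Let $\frac14+\kappa_j^2$ run over the eigenvalues of an orthonormal basis of Hecke–Maass cusp forms for $\mathrm{PSL}(2,\mathbb Z)$. The $j$-th form has Hecke eigenvalues $t_j(n)$, parity $\epsilon_j=\pm1$ and first Fourier coefficient $\rho_j(1)$. We put
$$H_j(s)=\sum_{n\ge1}t_j(n)n^{-s},\qquad \alpha_j=|\rho_j(1)|^2(\cosh\pi\kappa_j)^{-1}.$$
The function $H_j(s)$ is entire. Its central value is real, and vanishes if $\epsilon_j=-1$.

Ivić [5] evaluated the third and fourth moments of $H_j(\frac12)$. His result for the fourth moment is
$$\sum_{\kappa_j\le T}\alpha_jH_j^4(\tfrac12)=M(T)+O(T^{3/2}\log^{25/2}T),\qquad M(T)=T^2P_6(\log T),\tag{1.1}$$
where $P_6$ has degree six and leading coefficient $16/(15\pi^4)$. The error has two sources. To separate them, write
$$\sum_{\kappa_j\le T}\alpha_jH_j^4(\tfrac12)=M(T)-I(T)+E(T),\qquad I(T)=\frac2\pi\int_0^T\frac{|\zeta(\frac12+it)|^8}{|\zeta(1+2it)|^2}\,dt.\tag{1.2}$$
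The bounds in [5] are $I(T)\ll T^{3/2}\log^{25/2}T$ and
$$E(T)\ll T^{4/3+\varepsilon}.\tag{1.3}$$
The strong form of the conjecture [5, (1.12)] asserts that
$$E(T)\ll T^{1+\varepsilon}.\tag{1.4}$$

The analogue of (1.4) for the third moment has since been proved by Qi [13]. The work of de Faveri and Pandey [2] on moments of $\zeta(s)$ gives $I(T)\ll T^{3/2-\delta}$ for some $\delta>0$. We know of no later improvement of (1.3). Our results on $E(T)$ are as follows.

**THEOREM 1.** *For large $T$,*
$$T^3\ll\int_0^TE^2(t)\,dt\ll T^3\log^{13}T.\tag{1.5}$$
*Moreover, uniformly for $1\le Y\le T$,*
$$\int_0^T\bigl(E(t+Y)-E(t)\bigr)^2dt\ll T^3\log^{12}T\,\log 2Y.\tag{1.6}$$

**THEOREM 2.** *The error term satisfies*
$$E(T)=O(T^{4/3}\log^6T),\qquad E(T)=\Omega_\pm(T).\tag{1.7}$$

Thus (1.4) holds in mean square, and its exponent cannot be lowered. It also holds for every $T$ once the cut-off is slightly softened. Put
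$$R_\beta(T)=\int_0^T\Bigl(1-\frac{t^2}{T^2}\Bigr)^\beta dE(t),$$
$$c(r)=\pi^{-2}\,\Gamma(2ir)\,\Gamma^4(\tfrac12-ir)\cosh(\pi r)\,(1+i\sinh\pi r)^2.$$

**THEOREM 3.** *For fixed $0<\beta<\frac12$ we have $R_\beta(T)\ll T^{(4-2\beta)/3}\log^6T$, and $R_{1/2}(T)\ll T\log^7T$. For fixed $\frac12<\beta\le1$,*
$$R_\beta(T)=\frac{2T}\pi\,\Re\sum_j\alpha_jH_j^4(\tfrac12)\,c(\kappa_j)\frac{\Gamma(\beta+1)\Gamma(\frac12+i\kappa_j)}{\Gamma(\beta+\frac32+i\kappa_j)}\,T^{2i\kappa_j}+o(T),\tag{1.8}$$
*where the series converges absolutely.*

There are two consequences for the discrete spectrum alone. Both would be lost if the logarithms above were replaced by $T^\varepsilon$. The first is an asymptotic formula for the error term in (1.1).

**COROLLARY 1.** *For all $t\in[T,2T]$ outside a set of measure $O(T\log^{-5}T)$,*
$$\sum_{\kappa_j\le t}\alpha_jH_j^4(\tfrac12)=M(t)-\bigl(1+O(\log^{-5}T)\bigr)I(t).$$

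The second concerns short intervals, for which (1.3) requires the length to exceed $T^{1/3+\varepsilon}$.

**COROLLARY 2.** *Let $Y=Y(T)\le T$ tend to infinity, however slowly. Then*
$$\sum_{t<\kappa_j\le t+Y}\alpha_jH_j^4(\tfrac12)\sim M(t+Y)-M(t)$$
*for all $t\in[T,2T]$ outside a set of measure $o(T)$. If $YT^{-1/3}\to\infty$, there are no exceptions.*

We have not been able to lower the exponent $4/3$ for every $T$, so (1.4) itself remains open. We return to this in Section 9.

## 2. Earlier work on sums of $H_j^4(\frac12)$ and the plan of the proof

Let $\mu$ be the positive measure on $(0,\infty)$ defined by
$$\mu((0,T])=\sum_{\kappa_j\le T}\alpha_jH_j^4(\tfrac12)+I(T)=M(T)+E(T),$$
and put $\mu_n=\mu((n-1,n])$. From [5] we use only (1.1) and $I(T)\ll T^{3/2+\varepsilon}$. These give
$$E(T)\ll T^{3/2+\varepsilon},\qquad\mu((0,T])\ll T^{2+\varepsilon},\qquad\sum_{n\le T}\mu_n^2\ll T^{7/2+\varepsilon}.\tag{2.1}$$

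Kuznetsov [10] found a formula that transforms an integral against $\mu$ into another such integral. Motohashi [12] corrected and proved it. He started from the trace formula with equal signs, and remarked that the case of opposite signs is easier. The latter case is the one used in [5]; see also Humphries and Khan [3]. We need uniformity in the weight function, so Section 3 gives a proof, which follows Motohashi's.

In [5] the transformed sum is bounded term by term. We instead use Plancherel's theorem, one dyadic range of frequencies at a time (Section 5). This bounds the oscillations of $\mu$ near $T$ in terms of $\sum\mu_n^2$ at a smaller height. Positivity then bounds $\sum\mu_n^2$ in terms of itself, with a small constant, and so determines its order (Section 6).

Up to a factor $T^\varepsilon$, that last bound is close to the estimates behind the twelfth moments of Jutila [9] and of Humphries and Khan [3], and we claim no novelty for this weaker form. The use of positivity on both sides of a spectral identity goes back at least to Jutila [8] and to Bernstein and Reznikov [1]. The model for (1.5) and for the omega result is the work of Ivić and Motohashi on the fourth moment of $\zeta(s)$; see [6] and [11, Chapter 5].

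Below $\sigma=\Re s$ and $\Gamma(s\pm ir)=\Gamma(s+ir)\Gamma(s-ir)$. The norm $\|\cdot\|$ is that of $L^2(\mathbb R)$.

## 3. The formula for products of four Hecke series

Let $\mathcal F$ be the space of real, even, smooth functions supported in $[-4,4]$. To $f\in\mathcal F$ we attach
$$h(r)=\int_0^\infty f(u)\cos(ru)\,du,\qquad F(s)=\frac4{\pi^2}\int_0^\infty rh(r)\sinh(\pi r)\Gamma(s\pm ir)\,dr\quad(\sigma>0).\tag{3.1}$$
We also define $\phi$ on $\mathbb R$ by $\phi(x)=f(u)$, where $e^x=2\sinh\frac u2$.

For $0<\sigma<\frac12$ the beta integral gives
$$\Gamma(s\pm ir)\sin\pi(s-ir)=\frac\pi{\Gamma(1-2s)}\int_0^\infty e^{-iru}(2\sinh\tfrac u2)^{-2s}du,\tag{3.2}$$
$$\Gamma(s\pm ir)=2\Gamma(2s)\int_0^\infty\cos(ru)(2\cosh\tfrac u2)^{-2s}du.\tag{3.3}$$
Taking the part of (3.2) that is odd in $r$, we obtain
$$F(s)=\frac{-2}{\cos(\pi s)\Gamma(1-2s)}\int_{-\infty}^\infty\phi'(x)e^{-2sx}dx.\tag{3.4}$$
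This integral is regular for $\sigma<1$ and decreases rapidly in vertical strips. At $s=-l-\frac12$ it is a linear combination of the values $h(i(k+\frac12))$ with $0\le k\le l$.

We call $f$ *admissible* if $h(i(l+\frac12))=0$ for $0\le l\le9$. In that case $F$ is regular and rapidly decreasing for $-10\le\sigma<1$. One integration by parts in (3.4), followed by the Cauchy–Schwarz inequality, gives
$$F(s)\ll\|f\|\qquad(\sigma=-\tfrac38\ \text{ or }\ \sigma=-3).\tag{3.5}$$
By Stirling's formula, on any fixed line $\Re w=a$ with $a\ne0,-1,-2,\dots$, we have for real $r$
$$\cosh(\pi r)\Gamma(w\pm ir)\ll(1+|r|)^{2a-1}(1+|w|)^{O(1)}.\tag{3.6}$$

**LEMMA 1.** *There is a real polynomial $Q$ such that, with $d\nu=d\mu-rQ(\log r)\,dr$, every admissible $f$ satisfies*
$$\int h\,d\nu=\int\tilde h\,d\mu+O(\|f\|),$$
*where*
$$\tilde h(r)=\frac1{4\pi^3i}\int_{(1/4)}F(s)\Gamma^4(\tfrac12-s)\Gamma(s\pm ir)\bigl\{\cosh(\pi r)(1+\sin^2\pi s)+\sin2\pi s\bigr\}ds.\tag{3.7}$$

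*Proof.* We first recall the trace formulas [11, Theorems 2.3–2.5], with the Bessel transforms written as Mellin integrals. Put
$$\mathcal K_\pm(m,n;\varphi)=\sum_{l\ge1}\frac{S(m,\pm n;l)}l\,\varphi\Bigl(\frac{4\pi\sqrt{mn}}l\Bigr),$$
$$\mathcal S_\pm(m,n;g)=\sum_j\epsilon_j^{(1\mp1)/2}\alpha_jt_j(m)t_j(n)g(\kappa_j)+\frac1\pi\int_{-\infty}^\infty\frac{\sigma_{2ir}(m)\sigma_{2ir}(n)}{(mn)^{ir}|\zeta(1+2ir)|^2}g(r)\,dr.$$
Then $\mathcal S_-(m,n;h)=\mathcal K_-(m,n;\psi)$, where $\psi(x)=\frac1{2\pi i}\int_{(1/4)}F(s)(x/2)^{-2s}ds$.

In the other direction, let $\varphi(x)=\frac1{2\pi i}\int_{(1/4)}\Psi(w)(x/2)^{2w}dw$, with $\Psi$ regular and rapidly decreasing for $|\Re w|\le2$. Put
$$\varphi^-(r)=\frac{\cosh\pi r}{4\pi i}\int_{(1/4)}\Psi(w)\Gamma(w\pm ir)\,dw,\qquad\varphi^+(r)=\frac1{4\pi i}\int_{(1/4)}\Psi(w)\cos(\pi w)\Gamma(w\pm ir)\,dw.$$
Then $\mathcal K_-(m,n;\varphi)=\mathcal S_-(m,n;\varphi^-)$ and
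$$\mathcal K_+(m,n;\varphi)=\mathcal S_+(m,n;\varphi^+)+\sum_{k\ge6}\sum_j\alpha_{j,k}t_{j,k}(m)t_{j,k}(n)\varphi^+(i(\tfrac12-k)).$$
The last sum runs over holomorphic cusp forms of weight $2k$, and $\sum_j\alpha_{j,k}\ll k$. In its terms the kernel $\cos(\pi w)\Gamma(w\pm ir)$ equals $(-1)^k\pi\Gamma(k-\frac12+w)/\Gamma(k+\frac12-w)$.

*The region of absolute convergence.* Let $z$ be close to $3$, and put
$$Z(z,\xi)=\frac{\zeta^4(z+\xi)\zeta^4(z-\xi)}{\zeta(1+2\xi)\zeta(1-2\xi)},$$
$$\mathcal M_\pm(z;g)=\sum_j\epsilon_j^{(1\mp1)/2}\alpha_jH_j^4(z)g(\kappa_j)+\frac1\pi\int_{-\infty}^\infty Z(z,ir)g(r)\,dr.$$
By the Hecke relations, $\mathcal M_\pm(z;g)=\zeta^2(2z)\sum_{m,n}d(m)d(n)(mn)^{-z}\mathcal S_\pm(m,n;g)$. Hence
$$\mathcal M_-(z;h)=\zeta^2(2z)\sum_{l\ge1}\frac1l\sum_{\substack{a\bmod l\\(a,l)=1}}\frac1{2\pi i}\int_{(-1)}F(s)\Bigl(\frac l{2\pi}\Bigr)^{2s}D\Bigl(z+s,\frac al\Bigr)D\Bigl(z+s,-\frac{\bar a}l\Bigr)ds,$$
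where $D(s,x)=\sum d(n)e^{2\pi inx}n^{-s}$. The only singularity of $D(s,a/l)$ is a double pole at $s=1$. Its functional equation (see [7, Chapter 1]) is
$$D\Bigl(s,\frac al\Bigr)=2(2\pi)^{2s-2}l^{1-2s}\Gamma^2(1-s)\Bigl\{D\Bigl(1-s,\frac{\bar a}l\Bigr)-\cos(\pi s)D\Bigl(1-s,-\frac{\bar a}l\Bigr)\Bigr\}.$$

Move the line to $\sigma=-\frac{13}4$. By the convexity bound for $D$, the residues at $s=1-z$ form a convergent series. Its sum is $\sum_{k\le3}b_k(z)F^{(k)}(1-z)$, with $b_k$ independent of $f$.

On the new line apply the functional equation twice, sum over $a$, and put $w=s+2z-1$. All the series converge absolutely, and we get
$$\zeta^2(2z)\sum_\pm\sum_{m,n}d(m)d(n)(mn)^{-z}\mathcal K_\pm(m,n;\varphi_\pm).$$
Here $\varphi_\pm$ corresponds to $\Psi_\pm(w)=\pi^{-2}F(w+1-2z)\Gamma^4(z-w)\gamma_\pm$, with
$$\gamma_-=1+\cos^2\pi(z-w),\qquad\gamma_+=2\cos\pi(z-w).$$
Writing $h_\pm=(\varphi_\pm)^\pm$, we conclude that
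$$\mathcal M_-(z;h)=\sum_{k\le3}b_k(z)F^{(k)}(1-z)+\mathcal M_-(z;h_-)+\mathcal M_+(z;h_+)+\mathcal H(z),\tag{3.8}$$
where $\mathcal H(z)=\sum_{k,j}\alpha_{j,k}H_{j,k}^4(z)h_+(i(\frac12-k))$ comes from the holomorphic forms.

*Analytic continuation.* Let $z$ move from $3$ to $\frac12$ near the real axis, passing just above $1$. Shifting to $\Re w=-\frac92$ and using (3.6) gives $h_\pm(r)\ll_f(1+|r|)^{-10}$, since the residues encountered decrease rapidly in $r$. In the same way $h_+(i(\frac12-k))\ll_fk^{-10}$. By the convexity bounds, all sums over cusp forms in (3.8) therefore remain regular. At $z=\frac12$ the line $\Re w=-3$ and (3.5) give $\mathcal H(\frac12)\ll\|f\|$.

When $z$ crosses the line $\Re z=1$, the integral in $\mathcal M_\pm(z;g)$ acquires the extra term
$$4\operatorname*{Res}_{\xi=1-z}Z(z,\xi)g(-i\xi).\tag{3.9}$$
For $g=h$ this is regular at $z=\frac12$, where it is $O(\|f\|)$.

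For $g=h_\pm$ and $\frac14<\Re\xi<1$, the continuation of $g(-i\xi)$ is the defining integral plus the contribution of the pole at $w=\xi$. We treat these two parts separately.

- The integral is regular at $z=\xi=\frac12$. There its line can be moved to $\Re w=-\frac38$, and the factor multiplying $F$ decays exponentially. By (3.5) it contributes $O(\|f\|)$ to (3.9).
- The pole gives $F(\xi+1-2z)$ times a meromorphic function independent of $f$. It contributes $\sum_{k\le3}b_k^*(z)F^{(k)}(2-3z)$ to (3.9), with meromorphic $b_k^*$.

It follows from (3.8) that $\sum b_k(z)F^{(k)}(1-z)$ continues meromorphically for every admissible $f$. Choose four such $f$ with linearly independent transforms $F$. Their Wronskian is not identically zero, so each $b_k$ continues meromorphically.

Now take the constant term of the Laurent expansion of (3.8) at $z=\frac12$. There $h_-+h_+=\tilde h$, and $\epsilon_jH_j^4(\frac12)=H_j^4(\frac12)$. So, with finitely many absolute constants $a_k$,
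$$\int h\,d\mu=\sum_ka_kF^{(k)}(\tfrac12)+\int\tilde h\,d\mu+O(\|f\|).$$

For $r\ge1$ and $|s-\frac12|\le\frac18$, Stirling's formula gives
$$r\sinh(\pi r)\Gamma(s\pm ir)=\pi r^{2s}(1+O(r^{-2})).$$
By (3.1) and Cauchy's formula, the sum over $k$ therefore equals
$$\int_0^\infty h(r)\bigl(rQ(\log r)+O((1+r)^{-3/4})\bigr)dr$$
for some polynomial $Q$. The error here is $\ll\|h\|\ll\|f\|$. Taking real parts completes the proof. ∎

Admissibility is easily arranged. Fix $f_0,\dots,f_9\in\mathcal F$, supported in $1\le|u|\le2$, such that $\int_0^\infty f_k(u)\cosh((l+\frac12)u)\,du=\delta_{kl}$. For any $f\in\mathcal F$ the function
$$f^\flat=f-\sum_{l=0}^9h(i(l+\tfrac12))f_l$$
is admissible, and the coefficients in this sum are $\ll\int|f|$. We mark the transforms of $f^\flat$ with the same symbol. Lemma 1 then gives
$$\int h\,d\nu=\int\tilde h^\flat d\mu+O(\|f\|)\qquad(f\in\mathcal F).\tag{3.10}$$

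## 4. Smooth weights and the main term

Fix $\chi\in\mathcal F$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

**LEMMA 2.** *Let $g$ range over a bounded set of real even Schwartz functions, and put $g^*(r)=\frac4\pi\int_0^\infty g(x)x^{2ir}dx$. For $T\ge1$,*
$$\int g(r/T)\,d\nu(r)=T\int\Re\bigl(c(r)g^*(r)T^{2ir}\bigr)d\mu(r)+O(T^{1/2})\ll T.$$

*Proof.* Write $g(x)=\int_0^\infty g_0(u)\cos(xu)\,du$, and take $f(u)=Tg_0(Tu)\chi(u)$. Then
$$g(r/T)-h(r)\ll(1+r)^{-4},\qquad\|f\|\ll T^{1/2},\qquad\int|f|\ll1.$$
For $k\ge1$ we have $\phi^{(k)}(x)\ll T\min\bigl((Te^x)^2,(Te^x)^{-3}\bigr)$. Hence (3.4) gives, for every $N$,
$$F(s)\ll T^{1+2\sigma}(1+|s|)^{-N},\qquad F^\flat(s)-F(s)\ll(1+|s|)^{-N}\qquad(\sigma=0,\,-\tfrac34).$$

Move the line in (3.7) to $\sigma=-\frac34$. We pass the poles $s=\pm ir$, and (3.6) yields
$$\tilde h^\flat(r)=\Re\bigl(c(r)F^\flat(ir)\bigr)+O\bigl((1+r)^{-5/2}\bigr).$$

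The integral in (3.4) equals $\int_0^\infty f'(u)(2\sinh\frac u2)^{-2s}du$. If we omit $\chi$ and replace $2\sinh\frac u2$ by $u$, then $F(ir)$ changes by $O((1+r)/T)$. It becomes $T^{1+2ir}g^*(r)$, by the Mellin transform of the sine. Both quantities are also $\ll T(1+r)^{-N}$. The geometric mean of the two bounds gives
$$F^\flat(ir)=T^{1+2ir}g^*(r)+O\bigl((1+r)^{-3}\bigr).$$

Finally $c(r)\ll r^{-1}+r^{-1/2}$, and $d\mu\ll r^2dr$ near $0$. The lemma follows from (3.10) and (2.1). ∎

We can now identify $Q$. By Lemma 2 and (2.1),
$$\int_0^\infty e^{-r^2/T^2}\bigl(rQ(\log r)-M'(r)\bigr)dr\ll T^{3/2+\varepsilon}.$$
The left side is $T^2$ times a polynomial in $\log T$, and this polynomial vanishes only if $rQ(\log r)=M'(r)$. Therefore $d\nu=dE$.

## 5. The estimate for the oscillatory terms

For $K\ge1$ put
$$W(K)=\sum_{n\ge1}\frac{\mu_n^2}{1+(n/K)^4}.$$
This is finite by (2.1), and $W(K)\gg1$.

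**LEMMA 3.** *Let $1/T\le U\le1$. Suppose that $f\in\mathcal F$ is supported in $U\le|u|\le4U$, and that $\|f^{(k)}\|\le AT^k$ for $k=0,1,2$. Then*
$$\int h\,d\nu\ll AU^{-1/2}W(TU)^{1/2}.$$

*Proof.* Put $K=TU$ and $B=AU^{-1/2}$, and let $k\le2$ throughout. On the support of $\phi$ we have $e^x\asymp U$, and $\|\phi^{(k)}\|\ll BK^k$. Also $\int|f|\ll BU$. So, for bounded $\sigma$,
$$\|e^{-2\sigma x}(\phi^\flat)^{(k)}(x)\|\ll BK^k(U^{-2\sigma}+U).\tag{5.1}$$

The function $\Phi(s)=\int\phi^\flat(x)e^{-2sx}dx$ is entire and vanishes at $-\frac12$. By (3.4),
$$F^\flat(s)=-\frac{4s\,\Phi(s)}{\cos(\pi s)\Gamma(1-2s)}.$$
Insert this in (3.7), together with (3.3) and the even part of (3.2). The integrals converge absolutely, and we find
$$\tilde h^\flat(r)=\int_0^\infty\tilde f(v)\cos(rv)\,dv,\qquad\tilde f(v)=\phi_1\bigl(\log(2\sinh\tfrac v2)\bigr)+\phi_2\bigl(\log(2\cosh\tfrac v2)\bigr).$$
Here $\phi_l(y)=\frac1{2\pi i}\int_{(1/4)}m_l(s)\Phi(s)e^{-2sy}ds$, with
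$$m_1(s)=-\frac{4s\,\Gamma^4(\frac12-s)(1+\sin^2\pi s)}{\pi\sin(2\pi s)\Gamma^2(1-2s)},\qquad m_2(s)=-\frac{4s\,\Gamma^4(\frac12-s)}{\pi\cos(\pi s)\Gamma^2(1-2s)}.$$

In the strip $-\frac34\le\sigma\le\frac14$ the only singularity of $m_l$ is a simple pole at $-\frac12$, which $\Phi$ cancels. On the lines $\sigma=\frac14,-\frac14,-\frac34$, Stirling's formula shows that $m_1$ is bounded and that $m_2$ decays exponentially. For these $\sigma$, Plancherel's theorem and (5.1) give
$$\|e^{2\sigma y}\phi_l^{(k)}(y)\|\ll BK^k(U^{-2\sigma}+U).\tag{5.2}$$

For $v\ge1$ the arguments of $\phi_1$ and $\phi_2$ are $v/2+O(1)$. Their first derivatives are $\asymp1$ and their second derivatives are bounded. Taking $\sigma=\pm\frac14$, we get
$$\|\tilde f^{(k)}\|_{L^2[p,p+1]}\ll BK^k\min\bigl(Ue^{p/2},\,U^{-1}e^{-p/2}\bigr)^{1/2}\qquad(p\ge1).$$

On $[0,1]$ the corresponding norm is $\ll BK^k$. For the term with $\phi_1$ this follows from (5.2) with $\sigma=-\frac34$, because $e^y\asymp v$. For the term with $\phi_2$, the decay of $m_2$ on $\sigma=-\frac14$ gives $\phi_2^{(k)}(y)\ll B$ for bounded $y$.

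Moreover $\phi_1(y),\phi_1'(y)\ll_fe^{3y/2}$, so $\tilde f'(0)=0$. The even extension of $\tilde f$ therefore has two derivatives in $L^2$. By a smooth partition of unity we write it as $\sum_{p\in\mathbb Z}\tilde f_p(v-p)$, where $\tilde f_p$ is supported in $[-1,1]$ and
$$\sum_p\|\tilde f_p^{(k)}\|\ll BK^k.\tag{5.3}$$

Let $q_p$ be the Fourier transform of $\tilde f_p$, so that $|\tilde h^\flat|\le\sum_p|q_p|$. We use the inequality $\sup_{[n-1,n]}|q|^2\ll\int_{n-1}^n(|q|^2+|q'|^2)$ and then Plancherel's theorem. This gives
$$\sum_{n\ge1}\bigl(1+(n/K)^4\bigr)\sup_{[n-1,n]}|q_p|^2\ll\sum_{k\le2}K^{-2k}\|\tilde f_p^{(k)}\|^2.$$
By the Cauchy–Schwarz inequality and (5.3), $\int|\tilde h^\flat|\,d\mu\ll BW(K)^{1/2}$. The lemma now follows from (3.10). ∎

## 6. The mean square over unit intervals

In this section and the next, $T\ge2$ and $1/U$ are powers of two, with $1/T\le U\le1$.

Let $\eta$ be the Schwartz function with $\int\eta(r)e^{iru}dr=\chi(u)$, and put $\eta_U(r)=U\eta(Ur)$. Extend $E$ to an odd function, and set
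$$E_U=E*\eta_U,\qquad\Delta_U=E_{2U}-E_U.$$
For $t\ge0$ we have $E_U(t)=\int(\mathbf 1_{[-t,t]}*\eta_U)\,d\nu$. Hence Lemma 2 gives
$$E_{1/T}(t)\ll T,\qquad E_{1/T}'(t)\ll1\qquad(|t|\le T).\tag{6.1}$$

Similarly $\Delta_U(t)=\int h\,d\nu$, where $h$ corresponds to
$$f(u)=\frac2\pi\,\frac{\sin tu}u\,\theta(u/U),\qquad\theta(u)=\chi(u/2)-\chi(u).$$
Let $l=0$ or $1$. For $|t|\le T$, the function $\partial_t^lf$ satisfies the hypotheses of Lemma 3 with $A\ll U^{l-1/2}$. If we first integrate it against a real function of $t$ of norm one in $L^2[-T,T]$, then Plancherel's theorem allows $A\ll U^{l-1}$. Thus, using duality for the second bound,
$$\sup_{|t|\le T}|\Delta_U^{(l)}(t)|^2\ll U^{2l-2}W(TU),\qquad\int_{-T}^T|\Delta_U^{(l)}(t)|^2dt\ll U^{2l-3}W(TU).\tag{6.2}$$

Next we use the positivity of $\mu$. Fix an even Schwartz function $\omega\ge0$ such that $\omega\ge1$ on $[-1,1]$ and $\int\omega(r)e^{iru}dr$ is supported in $[-1,1]$. Convolution with $\eta_U$ leaves $\omega(Ur)$ unchanged. So, with $G=1/U$,
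$$\mu([t-G,t+G])\le\int_{-\infty}^\infty\omega(U(r-t))\bigl(M'(|r|)+E_U'(r)\bigr)dr.$$
If $G\le\sqrt T$ and $|t|\le T/2$, the range $|r|>T$ contributes $O(1)$. Therefore
$$\mu([t-G,t+G])\ll GT\log^6T+\int_{-T}^T\omega(U(r-t))|E_U'(r)|\,dr.\tag{6.3}$$

**LEMMA 4.** *For $K\ge1$ we have $W(K)\ll K^3\log^{12}2K$.*

*Proof.* Put $V(N)=\sum_{n\le N}\mu_n^2$. For $0<\delta<1$ let
$$\Lambda(N)=N^3(1+\delta N^{3/4})\log^{12}2N,\qquad A=\sup_{N\ge1}\frac{V(N)}{\Lambda(N)}.$$
By (2.1), $A$ is finite. The implied constants below do not depend on $\delta$ or $G$. First,
$$W(K)\ll\sum_{p\ge0}16^{-p}V(2^pK)\ll A\Lambda(K).\tag{6.4}$$
For $U'\le1$ we have $\Lambda(TU')\le U'^3\Lambda(T)$. Sum (6.2), with $l=1$, over the dyadic $U'$ in $[1/T,U)$, and use (6.1). We obtain
$$\int_{-T}^T|E_U'(t)|^2dt\ll T+U^2A\Lambda(T).$$

Let $G\ge2$ and $T\ge4G^2$. Then (6.3) and Young's inequality give
$$V(T/4)\ll\frac1G\int_0^{T/2}\mu([t-G,t+G])^2dt\ll GT^3\log^{12}T+G\int_{-T}^T|E_U'(t)|^2dt.$$
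Consequently there is an absolute constant $C$ such that
$$V(N)\le C(G+A/G)\Lambda(N)\qquad(N\ge G^2).$$

Now fix $G\ge2C$. Then $A\le\max(CG+A/2,\,O(1))$, so $A\ll1$ uniformly in $\delta$. Letting $\delta\to0$ in (6.4) proves the lemma. ∎

## 7. The upper bounds for $E(T)$

Write $L=\log T$. By Lemma 4, the bounds (6.2) become
$$\sup_{|t|\le T}|\Delta_U^{(l)}(t)|\ll U^{l+1/2}T^{3/2}L^6,\qquad\int_{-T}^T|\Delta_U^{(l)}(t)|^2dt\ll U^{2l}T^3L^{12}.\tag{7.1}$$
By the decay of $\eta$, we also have for $t\ge0$
$$E(t)-E_U(t)\ll\int(1+U|r-t|)^{-10}d|\nu|(r).\tag{7.2}$$

*The mean square.* Take $U=1$ in (7.2). Since $|\nu|((n-1,n])\ll\mu_n+n\log^62n$, Lemma 4 gives
$$\int_0^T|E(t)-E_1(t)|^2dt\ll T^3L^{12}.\tag{7.3}$$

The Fourier transform of $\omega(t/T)\Delta_U(t)$ is supported in $U-1/T\le|u|\le4U+1/T$, and these sets have bounded overlap. Applying (7.1) with $T,2T,4T,\dots$ shows that $\|\omega(t/T)\Delta_U(t)\|^2\ll T^3L^{12}$. Hence, for any set $\mathcal U$ of dyadic numbers in $[1/T,1]$,
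$$\int_{-T}^T\Bigl|\sum_{U\in\mathcal U}\Delta_U(t)\Bigr|^2dt\ll|\mathcal U|\,T^3L^{12}.\tag{7.4}$$
The upper bound in (1.5) follows from (6.1), (7.3) and (7.4).

For (1.6) choose $U\asymp1/Y$. By (7.3) and (7.4), the function $E-E_U$ contributes $O(T^3L^{12}\log2Y)$. By (6.1) and (7.1), the function $E_U$ contributes at most
$$Y^2\int_0^{2T}|E_U'(t)|^2dt\ll Y^2(T+U^2T^3L^{12})\ll T^3L^{12}.$$
This proves (1.6).

*The pointwise bound.* Take $U\asymp T^{-1/3}$. For $|t|\le T$, (6.1) and (7.1) give
$$E_U(t)\ll T^{4/3}L^6,\qquad E_U'(t)\ll TL^6.$$
By (6.3), every interval of length $1/U$ in $[0,T/2]$ then has $|\nu|$-measure $O(T^{4/3}L^6)$. Together with (2.1), this yields
$$\int(1+U|r-t|)^{-10}d|\nu|(r)\ll T^{4/3}L^6\qquad(0\le t\le T/4).\tag{7.5}$$
In view of (7.2), the upper bound in (1.7) follows.

## 8. The lower bounds and the Riesz means

Let $g$ be a fixed real even Schwartz function. Apply the Riemann–Lebesgue lemma to the continuous part of $\mu$ in Lemma 2. As $X\to\infty$ we get
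$$\int g(r/X)\,d\nu(r)=X\mathcal A_g(\log X)+o(X),\tag{8.1}$$
where
$$\mathcal A_g(y)=\Re\sum_j\alpha_jH_j^4(\tfrac12)c(\kappa_j)g^*(\kappa_j)e^{2i\kappa_jy}.$$
This function is uniformly almost periodic and has mean zero.

*The lower bounds.* By (1.1) there is a $j$ with $H_j(\frac12)\ne0$. Let $g$ equal $1$ on $[0,1]$, decrease on $[1,1+\delta]$, and vanish beyond. As $\delta\to0$, $g^*(\kappa_j)$ tends to $\frac4\pi(1+2i\kappa_j)^{-1}$. We may therefore fix $\delta<1$ with $g^*(\kappa_j)\ne0$.

The function $c(r)$ has no zeros for $r>0$. Terms belonging to the same eigenvalue cannot cancel, since $\alpha_jH_j^4(\frac12)\ge0$. So $\mathcal A_g$ is not identically zero, and it takes both signs. By almost periodicity there are $a,C>0$ such that every interval of length $C$ contains points where $\mathcal A_g>a$ and points where $\mathcal A_g<-a$.

The left side of (8.1) equals $\int_1^2E(Xx)|g'(x)|\,dx$, which is an average of $E$ over $[X,2X]$. Hence $E(T)=\Omega_\pm(T)$. For large $T$ we may also choose $X\in[e^{-C}T/2,T/2]$ with $\mathcal A_g(\log X)>a$. This gives $\int_0^T|E(t)|\,dt\gg T^2$, and the Cauchy–Schwarz inequality gives the lower bound in (1.5). Theorems 1 and 2 are proved.

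*Proof of Theorem 3.* Let $T$ be any large real number. Put
$$g(x)=\max(0,1-x^2)^\beta=\int_0^\infty g_0(u)\cos(xu)\,du,\qquad g_K=g*\eta_K,$$
where $K\ge1$ is a power of two. The function $g_0$ is a constant multiple of $u^{-\beta-1/2}J_{\beta+1/2}(u)$. It and its derivatives are therefore $\ll(1+|u|)^{-1-\beta}$.

Lemma 2 gives $\int g_1(r/T)\,d\nu\ll T$. For $K\le T$, apply Lemma 3 to $f(u)=Tg_0(Tu)\theta(u/U)$, with $U=K/T$ and $A\ll TK^{-1-\beta}U^{1/2}$. By Lemma 4,
$$\int(g_{2K}-g_K)(r/T)\,d\nu(r)\ll TK^{1/2-\beta}\log^62K.\tag{8.2}$$

The function $g$ is Hölder continuous with exponent $\beta$, and $g^{(k)}(x)\ll|1-x|^{\beta-k}$ for $x\ge0$, $x\ne1$. All moments of $\eta$ of positive order vanish. So Taylor's formula gives
$$g(x)-g_K(x)\ll K^{-\beta}(1+K|x-1|)^{-10}\qquad(x\ge0).$$
For $K\asymp T^{2/3}$ it follows from (7.5) that
$$\int(g-g_K)(r/T)\,d\nu(r)\ll T^{(4-2\beta)/3}\log^6T.\tag{8.3}$$
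Summing (8.2) up to this $K$ proves the assertions for $\beta\le\frac12$.

Now let $\beta>\frac12$. For each fixed $K$, (8.1)–(8.3) give
$$\limsup_{T\to\infty}\bigl|T^{-1}R_\beta(T)-\mathcal A_{g_K}(\log T)\bigr|\ll K^{1/2-\beta}\log^62K.$$
The supremum of an almost periodic function equals its upper limit at infinity. Hence the functions $\mathcal A_{g_K}$ converge uniformly to some $\mathcal A$, and $R_\beta(T)=T\mathcal A(\log T)+o(T)$.

Since $g_K\to g$ in $L^1$, we have
$$g_K^*(r)\to\frac2\pi\,\frac{\Gamma(\beta+1)\Gamma(\frac12+ir)}{\Gamma(\beta+\frac32+ir)}.$$
So the Fourier series of $\mathcal A$ is the one in (1.8). Its terms are $\ll\alpha_jH_j^4(\frac12)\kappa_j^{-3/2-\beta}$, so it converges absolutely and represents $\mathcal A$. ∎

## 9. The discrete spectrum and the pointwise conjecture

*Proof of Corollary 1.* Ramachandra's bound $\int_T^{2T}|\zeta(\frac12+it)|^8dt\gg T\log^{16}T$ (see [4, Chapter 9]) and the estimate $\zeta(1+it)\ll\log t$ give $I(T)\gg T\log^{14}T$. By (1.5), $|E(t)|\le T\log^9T$ for all $t\in[T,2T]$ outside a set of measure $O(T\log^{-5}T)$. Now use (1.2). ∎

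*Proof of Corollary 2.* For $t\in[T,2T]$ we have $M(t+Y)-M(t)\asymp YT\log^6T$. By (1.6),
$$|E(t+Y)-E(t)|\le Y^{1/2}T\log^6T$$
outside a set of measure $O(TY^{-1}\log2Y)$. Also
$$\int_T^{2T}\bigl(I(t+Y)-I(t)\bigr)dt\le Y\,I(3T)\ll YT^{3/2+\varepsilon}.$$
So $I(t+Y)-I(t)\le YT$ outside a set of measure $O(T^{1/2+\varepsilon})$. This proves the first assertion.

If $YT^{-1/3}\to\infty$, then (1.7) handles $E$ for every $t$. For $I$ we use three classical bounds (see [4]): $1/\zeta(1+it)\ll\log t$; $\zeta(\frac12+it)\ll t^\vartheta$ for some $\vartheta<\frac16$; and
$$\int_t^{t+Y}|\zeta(\tfrac12+ir)|^2dr\ll YT^\varepsilon\qquad(Y\ge T^{1/3}).$$
Together they give $I(t+Y)-I(t)\ll YT^{6\vartheta+\varepsilon}=o(YT)$. ∎

We end with what remains of (1.4). By Theorem 1, the set of $t\le T$ with $|E(t)|>T^{1+\delta}$ has measure $O(T^{1-2\delta}\log^{13}T)$. We cannot show that it is empty for any $\delta<\frac13$.

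The function $E$ jumps by at least $\alpha_jH_j^4(\frac12)$ at $\kappa_j$, and $\alpha_j\gg\kappa_j^{-\varepsilon}$ (see [5, Section 1]). Any pointwise exponent below $4/3$ would therefore improve the Weyl bound $H_j(\frac12)\ll\kappa_j^{1/3+\varepsilon}$ by a power, which as far as we know is open. The full conjecture would give $H_j(\frac12)\ll\kappa_j^{1/4+\varepsilon}$.
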